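# A short proof of Kontsevich's graph homology theorem, without invariant theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontsevich's theorem identifies the primitive homology of the Hamiltonian Lie algebra of a cyclic operad with graph homology plus the primitive homology of $\mathfrak{sp}(2\infty)$. We derive it from two short operator identities. The proof uses no invariant theory, no complete reducibility for Lie algebras, no spectral sequence and no Milnor–Moore theorem. It applies to every unital cyclic operad in characteristic zero, with no finiteness assumption.

## 1. Introduction

Fix a field $\mathbb K$ of characteristic zero. A unital cyclic operad $Q$ determines a Lie algebra $\mathfrak g=QA_\infty$ with quadratic part $\mathfrak g_2$, a reduced complex $Q\mathcal G$ of connected graphs, and a complex $\mathcal B$ of connected bivalent graphs. Section 2 gives the definitions. We write $PH_*$ for primitive homology.

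**Theorem.** *There are isomorphisms of graded vector spaces*
$$PH_*(\mathfrak g)\cong H_*(Q\mathcal G)\oplus H_*(\mathcal B),\qquad H_*(\mathcal B)\cong PH_*(\mathfrak g_2).$$
*In particular, if the unit spans the unary operations, then*
$$PH_*(QA_\infty)\cong H_*(Q\mathcal G)\oplus PH_*(\mathfrak{sp}(2\infty)).$$

For operads in sets, the last formula is Mahajan's main theorem [M, Theorem 1]. The first formula is the extension he states immediately after it. Operads in vector spaces, such as the Lie operad, are also covered here.

### Previous proofs

Kontsevich [K1, K2] stated the theorem and sketched a proof for the commutative, associative and Lie operads. Mahajan [M] treated operads in sets, and Conant and Vogtmann [CV] treated cyclic operads in vector spaces. Both use a correction supplied by Kontsevich. They pass to $\mathfrak{sp}(2n)$-invariants by complete reducibility and identify the invariants with graphs by classical invariant theory. The resulting differential depends on $n$, and they must then compare it with edge contraction.

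The shortest earlier argument I know is Hamilton's [H], written for the commutative operad in the super setting. It removes the dependence on $n$ by using coinvariants. It quotes the fundamental theorems of invariant theory [H, §4], and it computes relative homology. Passing to absolute homology still takes the representation theory of $\mathfrak{sp}(2n)$ and a spectral sequence [H, §3]. Powell [P] has recently placed the theorem in a broader framework based on Brauer categories and stable representation theory.

### What is new

The contribution is the proof. Its main point is identity (6) below, in which a quadratic expression in adjoint operators pairs two legs and marks them with a fresh pair of variables. Iterating it shows that every cycle is homologous to one obtained by cutting the edges of graphs. A second identity, (9), removes the vertices decorated by the unit.

| Step | Tools in earlier proofs | Here |
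|---|---|---|
| Lie chains to graphs | Complete reducibility, fundamental theorems of invariant theory, passage to the limit in $n$ | Identity (6) |
| Removing unit vertices | A spectral sequence | Identity (9) |
| Finding the primitives | The product on stable homology, Milnor–Moore | The coproduct on chains |

The only outside facts used are the Künneth formula over a field, the long exact homology sequence, and averaging over a finite group.

Several ingredients have precedents.

- The gluing map $\psi$ is the one used in [CV] and [H].
- Cutting edges and giving them fresh labels appears in [H] and in the work of Conant, Kassabov and Vogtmann on hairy graphs [CKV, §4].
- The operator in (6) is a piece of the Casimir element. Combining a Casimir element with Cartan's formula is a classical idea [CE].
- Burgunder [B] used an explicit homotopy to remove bivalent vertices in a Leibniz variant of the commutative graph complex. The homotopy in Section 4 works for every cyclic operad and is modelled on simplicial degeneracies.

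## 2. Definitions

### Operads

We describe a unital cyclic operad [GK] without singling out an output. It consists of vector spaces $Q[I]$ for finite sets $I$ of *legs*, with $|I|\ge2$, functorial in bijections. For $a\in Q[I]$, $b\in Q[J]$, $x\in I$ and $y\in J$, there is a bilinear *mating*
$$a\circ_{xy}b\in Q[(I\setminus x)\sqcup(J\setminus y)].$$
Mating is compatible with renaming legs, associative, and symmetric: $a\circ_{xy}b=b\circ_{yx}a$. There is a nonzero *unit* $u_{yz}=u_{zy}\in Q[\{y,z\}]$, and $a\circ_{xy}u_{yz}$ is $a$ with the leg $x$ renamed $z$.

*Dictionary with [M].* There one starts from a reversible operad $P$, which we linearise if it is an operad in sets. To obtain $Q[I]$, identify the spaces $P[I\setminus x]$, $x\in I$, by the reversal maps, and let mating be substitution. The two reversal axioms say that this is consistent.

This $Q$ is the "mated species", which [M] presents by symbols $p\otimes p'$ and two relations. Indeed, those relations are symmetry and associativity, so mating $p$ and $p'$ along their outputs respects them. The inverse map is $p\mapsto p\otimes u$, because the relations put every symbol in that form with $u$ on any chosen leg. The partial derivative $\partial a/\partial x$ of [M] is $a$ with $x$ read as the output.

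### Wedges

A *wedge* is an expression $A=a_1\wedge\dots\wedge a_k$, where $k\geq 0$ and the $a_s$ are elements of $Q$ with disjoint sets of legs. It is multilinear and antisymmetric in its factors. For distinct legs $x,y$, define
$$c_{xy}(a\wedge b\wedge R)=(a\circ_{xy}b)\wedge R\qquad(x\text{ a leg of }a,\ y\text{ a leg of }b).$$
Put $c_{xy}A=0$ if $x$ and $y$ lie on the same factor. Reordering factors gives, for legs $x,y$ of $A$,
$$c_{yx}A=-c_{xy}A,\qquad c_{xy}(a\wedge A)=-a\wedge c_{xy}A.\tag{1}$$

We get one complex by labelling the legs of wedges, and another by joining the legs in pairs.

### The Lie algebra complex

Let $V$ have basis $p_1,q_1,p_2,q_2,\dots$. Give it the alternating form with $\omega(p_i,q_j)=\delta_{ij}$ and $\omega(p_i,p_j)=\omega(q_i,q_j)=0$. Let $V_n$ be the span of the first $n$ pairs.

Write $A(v)$ for the wedge $A$ with a label $v_x\in V$ on each leg $x$. It is linear in each label and unchanged by renaming legs. The labelled wedges with one factor span
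$$\mathfrak g=QA_\infty=\bigoplus_{j\ge2}\big(Q[j]\otimes V^{\otimes j}\big)_{\Sigma_j},$$
and the space of all labelled wedges is $\Lambda\mathfrak g$. Set
$$d\,A(v)=\sum_{\{x,y\}}\omega(v_x,v_y)\,(c_{xy}A)(v).\tag{2}$$
The sum is over unordered pairs of distinct legs, which makes sense by (1).

The bracket $\{F,H\}=d(F\wedge H)$ is the Poisson bracket of [M]. The map $d$ is its Chevalley–Eilenberg differential, since moving factors $s<t$ to the front costs the sign $(-1)^{s+t-1}$. The summand $j=2$ of $\mathfrak g$ is the subalgebra $\mathfrak g_2$. If $Q[2]=\mathbb Ku$, then $\mathfrak g_2$ is the Poisson Lie algebra of quadratic polynomials, which is $\mathfrak{sp}(2\infty)$.

### The graph complex

A *graph* $\Gamma=[A;M]$ is a wedge $A$ with a perfect matching $M$ of its legs into directed *edges* $e=(x,y)$. Its *vertices* are the factors of $A$. It is linear in $A$, unchanged by renaming legs, and changes sign when an edge is reversed. Graphs span a space $\mathcal G$, with differential
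$$\partial\Gamma=\sum_{e\in M}\partial_e\Gamma,\qquad \partial_e[A;M]=[c_eA;M\setminus e].\tag{3}$$
This is the complex $(\mathcal G,\partial_E)$ of [M].

Associativity of mating gives $c_ec_f=-c_fc_e$ for disjoint pairs $e,f$, so $d^2=0$ and $\partial^2=0$. In both complexes the homological degree is the number of factors. Both are also graded by the number of legs, which the differentials lower by two.

Let $\mathcal C\subset\mathcal G$ be spanned by the nonempty connected graphs. As a complex, $\mathcal C=\mathcal B\oplus\mathcal D$. Here $\mathcal B$ is spanned by the graphs whose vertices are all bivalent, and $\mathcal D$ by the others.

Choose a $\Sigma_2$-stable complement to $\mathbb Ku$ in $Q[2]$. For an operad in sets, take the span of the elements other than $u$. A vertex is *fake* if it is $u$. It is *real* if it lies in this complement or has at least three legs. By multilinearity, we need only consider graphs in which each vertex is real or fake.

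Let $\mathcal N\subset\mathcal D$ be spanned by the graphs with a fake vertex. Section 4 shows that it is a subcomplex. The reduced graph complex is
$$Q\mathcal G=\mathcal D/\mathcal N.$$
Thus, as in [M], all its vertices are real, and contractions that create a fake vertex are discarded.

## 3. From Lie chains to graphs

### Gluing and cutting

Put $\omega_M(v)=\prod_{(x,y)\in M}\omega(v_x,v_y)$. Define the *gluing map* $\psi:\Lambda\mathfrak g\to\mathcal G$ by
$$\psi A(v)=\sum_M\omega_M(v)\,[A;M].$$
Each perfect matching occurs once, with its edges directed arbitrarily. The choice of directions does not affect the term.

For $n\ge0$, define the *cutting map* $\sigma_n:\mathcal G\to\Lambda\mathfrak g$ on a graph with $E$ edges by
$$\sigma_n[A;M]=\frac1{2^EE!}\sum_w\omega_M(w)\,A(w).$$
Here $w$ runs over the $2^EE!$ labellings that put the pairs $\{p_j,q_j\}$, $n<j\le n+E$, on the edges, one pair to each edge. Note that $\omega_M(w)=\pm1$. Both formulas respect the defining relations and preserve the number of legs.

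**Lemma 1.** *We have $\partial\psi=\psi d$ and $\psi\sigma_n=1$.*

*Proof.* Choosing a matching and then one of its edges is the same as choosing a pair of legs and then a matching of the remaining legs. So both $\partial\psi A(v)$ and $\psi dA(v)$ equal
$$\sum_M\sum_{e\in M}\omega_M(v)[c_eA;M\setminus e].$$
For a labelling $w$ in $\sigma_n[A;M]$, the only matching of nonzero weight is $M$. Hence $\psi(\omega_M(w)A(w))=[A;M]$. ∎

It remains to understand the other composite, $\sigma_n\psi$.

### Adjoint operators

For $\alpha,\beta\in V$, let $\alpha\beta\in\mathfrak g$ be the unit labelled by $\alpha$ and $\beta$. Let $L_{\alpha\beta}$ be the derivation of $\Lambda\mathfrak g$ extending $\{\alpha\beta,-\}$. Mating with the unit only renames a leg. So $L_{\alpha\beta}$ acts on $A(v)$ by applying
$$\xi:\ \gamma\longmapsto\omega(\alpha,\gamma)\beta+\omega(\beta,\gamma)\alpha\tag{4}$$
to one label at a time and summing.

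Call an operator on $\Lambda\mathfrak g$ *inner* if it is the identity plus a linear combination of nonempty products of operators $L_{\alpha\beta}$.

**Lemma 2.** *An inner operator $T$ is a chain map, induces the identity on homology, and satisfies $\psi T=\psi$.*

*Proof.* In $d(\alpha\beta\wedge z)$, separate the terms that involve the first factor from those that do not. By (1), this gives Cartan's formula
$$L_{\alpha\beta}z=d(\alpha\beta\wedge z)+\alpha\beta\wedge dz.$$
So $L_{\alpha\beta}$ is a chain map that is zero on homology.

By (4), $\omega(\xi\gamma,\delta)+\omega(\gamma,\xi\delta)=0$. Hence in $\psi L_{\alpha\beta}A(v)$ the contributions from the two ends of each edge cancel, and $\psi L_{\alpha\beta}=0$. ∎

### The main identity

**Lemma 3.** *For all $n,N\ge 0$, there is an inner operator $T$ such that $Tz=\sigma_n\psi z$ for every chain $z$ with $N$ legs and all labels in $V_n$.*

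*Proof.* For $j>n$, put
$$\Omega_j=\sum_{i=1}^n\big(L_{q_iq_j}L_{p_ip_j}-L_{p_iq_j}L_{q_ip_j}\big).\tag{5}$$
Suppose that $r$ legs of $A(v)$, called *old*, have labels in $V_n$. Suppose the other labels are basis vectors with index strictly between $n$ and $j$. We claim that
$$\boxed{\ (r+\Omega_j)\,A(v)=\sum_{x\ne y\ \text{old}}\omega(v_x,v_y)\,A(v;\ x\mapsto p_j,\ y\mapsto q_j).\ }\tag{6}$$
The sum is over ordered pairs, and the notation records which labels are replaced.

For $\alpha\in V_n$, formula (4) gives
$$L_{\alpha p_j}A(v)=\sum_{x\text{ old}}\omega(\alpha,v_x)\,A(v;x\mapsto p_j).$$
Every old label satisfies $v_x=\sum_{i\le n}\big(\omega(p_i,v_x)q_i-\omega(q_i,v_x)p_i\big)$. Since $L_{\alpha q_j}$ is linear in $\alpha$, it follows that
$$\Omega_jA(v)=\sum_{x\text{ old}}L_{v_xq_j}\,A(v;x\mapsto p_j).$$
By (4) again, $L_{v_xq_j}$ sends the label $p_j$ back to $-v_x$. Summed over $x$, this contributes $-rA(v)$. It sends each remaining old label $v_y$ to $\omega(v_x,v_y)q_j$, and it kills all other labels. This proves (6).

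Each term on the right of (6) satisfies the same hypotheses, with $r-2$ and $j+1$ in place of $r$ and $j$. So we can iterate. Let $E=\lceil N/2\rceil$ and
$$T=\Big(1+\frac{\Omega_{n+E}}{N-2E+2}\Big)\cdots\Big(1+\frac{\Omega_{n+2}}{N-2}\Big)\Big(1+\frac{\Omega_{n+1}}{N}\Big),$$
with $T=1$ if $N=0$. Let $A(v)$ have $N$ legs, all old.

If $N$ is odd, the last step has $r=1$ and the sum in (6) is empty. Then $TA(v)=0$. There are no perfect matchings, so $\psi A(v)=0$ as well.

If $N=2E$, the denominators multiply to $2^EE!$, and
$$TA(v)=\frac1{2^EE!}\sum\ \prod_{t=1}^E\omega(v_{x_t},v_{y_t})\ A\big(x_t\mapsto p_{n+t},\ y_t\mapsto q_{n+t}\text{ for all }t\big).$$
The sum is over all lists $(x_1,y_1),\dots,(x_E,y_E)$ that use each leg once. Such a list is exactly a matching together with one of the labellings $w$ in the definition of $\sigma_n$. So the right side is $\sigma_n\psi A(v)$. ∎

**Proposition 4.** *The map $\psi:\Lambda\mathfrak g\to\mathcal G$ is a quasi-isomorphism.*

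*Proof.* We may work with chains having a fixed number of legs. Every chain has its labels in some $V_n$. So by Lemma 3, each such chain in $\ker\psi$ is killed by an inner operator. We combine this with Lemmas 1 and 2.

*Surjectivity.* Let $\gamma\in\mathcal G$ be a cycle and put $z=\sigma_0\gamma$. Then $\psi dz=\partial\gamma=0$, so $Tdz=0$ for some inner $T$. Thus $Tz$ is a cycle, and $\psi Tz=\psi z=\gamma$.

*Injectivity.* Let $z$ be a cycle with $\psi z=\partial\gamma$. The cycle $z'=z-d\sigma_0\gamma$ lies in $\ker\psi$, so $Tz'=0$ for some inner $T$. In homology, $[z]=[z']=[Tz']=0$. ∎

## 4. Removing fake vertices

**Proposition 5.** *The space $\mathcal N$ is an acyclic subcomplex of $\mathcal D$. Hence $H_*(\mathcal D)\cong H_*(Q\mathcal G)$.*

*Proof.* Let $x$ be a leg of a graph $\Gamma$. Write $\Gamma=[A;M'\cup\{(x,y)\}]$, absorbing a sign into $A$ if necessary. Subdivide this edge by a fake vertex:
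$$s_x\Gamma=[\,u_{x'y'}\wedge A;\ M'\cup\{(x',x),(y',y)\}\,].$$
Contracting $(x',x)$ restores $\Gamma$, with $x$ renamed $y'$. Contracting $(y',y)$ restores $\Gamma$ with its edge reversed. That is,
$$\partial_{(x',x)}s_x\Gamma=\Gamma,\qquad \partial_{(y',y)}s_x\Gamma=-\Gamma.\tag{7}$$
These two terms cancel in $\partial s_x\Gamma$. Applying (1) to the other edges gives
$$\partial s_x\Gamma=-\sum_{e\not\ni x}s_x\partial_e\Gamma.\tag{8}$$
The graphs $s_x\Gamma$ with $\Gamma\in\mathcal D$ span $\mathcal N$, so (8) shows that $\mathcal N$ is a subcomplex.

Call a leg *real* if its vertex is real. Define $h:\mathcal N\to\mathcal N$ by
$$h\Gamma=\sum_{x\text{ real}}s_x\Gamma.$$
This formula respects the defining relations of $\mathcal G$. Let $m(\Gamma)$ be the number of edges joining a real vertex to a fake one. We claim that
$$\boxed{\ (\partial h+h\partial)\Gamma=m(\Gamma)\,\Gamma+(\text{graphs with fewer real vertices}).\ }\tag{9}$$

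By (8), the left side is the sum over all edges $e$ of
$$h\,\partial_e\Gamma-\sum_{x\notin e,\ x\text{ real in }\Gamma}s_x\partial_e\Gamma.$$
Loops contribute zero. For any other edge there are three cases.

- *Both ends are fake.* The merged vertex is fake. The real legs do not change, so the contribution is zero.
- *Both ends are real.* Every graph in the contribution has fewer real vertices than $\Gamma$.
- *One end is real and one is fake.* The merged vertex is real. Exactly one leg outside $e$ changes status: the other leg $y'$ of the fake vertex becomes real. The contribution is therefore $s_{y'}\partial_e\Gamma$. Write $\Gamma=s_x\Gamma_0$ with $e=(x',x)$. By (7), $\partial_e\Gamma$ is $\Gamma_0$ with $x$ renamed $y'$. So the contribution is $\Gamma$.

This proves (9).

A graph in $\mathcal N$ is connected and has both real and fake vertices, so $m(\Gamma)\ge1$. By (9), the chain map $\partial h+h\partial$ on $\mathcal N$ is triangular with respect to the number of real vertices, and its diagonal is invertible. It is therefore an isomorphism, by induction on that number. It is also null-homotopic, so $H_*(\mathcal N)=0$. ∎

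## 5. Primitive elements

**Proposition 6.** *The map $\psi$ induces an isomorphism $PH_*(\mathfrak g)\cong H_*(\mathcal C)$.*

*Proof.* The coproduct on $H_*(\mathfrak g)$ comes from the diagonal $\mathfrak g\to\mathfrak g\oplus\mathfrak g$. On chains it is
$$\Delta A(v)=\sum_S\pm A_S(v)\otimes A_{S^c}(v).$$
Here $S$ runs over subsets of the factors, and the sign is given by $A=\pm A_S\wedge A_{S^c}$.

Define $\Delta$ on $\mathcal G$ by the same rule, with $S$ restricted to unions of connected components. Then $(\psi\otimes\psi)\Delta=\Delta\psi$. Indeed, both sides are the same sum over pairs $(S,M)$ in which no edge of $M$ joins $S$ to $S^c$.

Under disjoint union, $\mathcal G$ is the free graded commutative algebra $\operatorname{Sym}\mathcal C$. The differential is a derivation, and $\Delta$ is the algebra map that makes $\mathcal C$ primitive. Proposition 4, the Künneth formula and averaging over symmetric groups therefore give isomorphisms of coalgebras
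$$H_*(\mathfrak g)\cong H_*(\mathcal G)\cong\operatorname{Sym}H_*(\mathcal C).$$

On $\operatorname{Sym}^j$, the coproduct followed by the product is multiplication by $2^j$. On a primitive element it is multiplication by $2$. So the primitives are exactly $\operatorname{Sym}^1H_*(\mathcal C)=H_*(\mathcal C)$. ∎

**Proof of the Theorem.** By Propositions 6 and 5,
$$PH_*(\mathfrak g)\cong H_*(\mathcal C)=H_*(\mathcal D)\oplus H_*(\mathcal B)\cong H_*(Q\mathcal G)\oplus H_*(\mathcal B).$$
Now apply Proposition 6 to the suboperad of two-legged elements of $Q$. Its Lie algebra is $\mathfrak g_2$, and its complex of connected graphs is $\mathcal B$. Hence $H_*(\mathcal B)\cong PH_*(\mathfrak g_2)$. If the unit spans the unary operations, then $Q[2]=\mathbb Ku$ and $\mathfrak g_2=\mathfrak{sp}(2\infty)$. ∎

**Remark.** The product on $H_*(\mathfrak g)$ wedges two cycles after shifting their indices apart. Shifting does not change $\psi$. After the shift, no matching of nonzero weight joins the two cycles, so $\psi$ takes this product to disjoint union. Thus $H_*(\mathfrak g)\cong H_*(\mathcal G)$ is an isomorphism of Hopf algebras.
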